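\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Polynomially Searchable Neighborhood with Logarithmic Approximation Ratio for Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\mst}{mst}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\maketitle

\begin{abstract}
Local search for the traveling salesman problem is based on a neighborhood, a set of rearrangements of the current tour that does not depend on the distances. For \textsc{Metric TSP} the best approximation ratio known for a polynomially searchable neighborhood has been $O(\sqrt[k]{n})$, attained by $k$-Opt for fixed $k$. We give a neighborhood that can be searched exactly in polynomial time and has approximation ratio $O(\log n)$. More generally, ratio $O(n^{2/k}\log n)$ is attained by a neighborhood of size $n^{O(k)}$ that can be searched in time $2^{O(k)}n^{O(1)}$. Conversely, we show that every neighborhood of size $n^k$ has ratio $\Omega(n^{1/(48k)})$ and $\Omega(\log n/\log(k\log n))$, regardless of its search time. Hence our logarithmic bound is optimal up to a factor of $O(\log\log n)$ among all neighborhoods of quasi-polynomial size. We also prove a ratio of $O(\log^2 n)$ for a direct generalization of the pyramidal neighborhood.
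\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; local search; very large-scale neighborhood; pyramidal tour; approximation ratio}

\section{Introduction}
In the traveling salesman problem (TSP) we look for a shortest closed tour through $n$ vertices with given distances. If the distances obey the triangle inequality, we speak of \textsc{Metric TSP}. The algorithm of Christofides and Serdyukov \cite{Christofides,Serdyukov} approximates this case within a factor of $\frac32$. The heuristics used in practice, however, mostly rely on local search: they replace the current tour by a shorter tour from its \emph{neighborhood} for as long as possible. Two properties are asked of a neighborhood. It should be possible to search it quickly, and its local optima should be short.

For arbitrary distances these goals are incompatible. Weiner, Savage and Bagchi showed that a neighborhood whose local optima are always optimal has at least exponential size \cite{WSB}. Papadimitriou and Steiglitz proved that, unless P${}={}$NP, local search with polynomial time per iteration can stop arbitrarily far from the optimum \cite{PS}.

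For \textsc{Metric TSP} guarantees are known for the $k$-Opt neighborhood, which exchanges up to $k$ edges. Chandra, Karloff and Tovey bounded the ratio of 2-Opt by $O(\sqrt n)$ and gave a lower bound of $\Omega(\sqrt[2k]{n})$ for $k$-Opt \cite{CKT}. Hougardy, Zaiser and Zhong determined the exact ratio of 2-Opt \cite{HZZ}. Zhong proved an upper bound of $O(\sqrt[k]{n})$ for fixed $k$, which also covers a version of the Lin-Kernighan algorithm, and noted that the bound becomes $O(k\sqrt[k]{n})$ when $k$ grows \cite{Zhong}. A logarithmic ratio is thus reached for $k\approx\log n$, but then the search takes quasi-polynomial time. This is unlikely to be avoidable for $k$-Opt. Finding an improving exchange of $k$ edges is W[1]-hard \cite{Marx}, and under the exponential time hypothesis it cannot be done in time $f(k)\,n^{o(k/\log k)}$ \cite{GHNS}.

Another line of research constructs neighborhoods of superpolynomial size that can nevertheless be searched in polynomial time. Examples are based on pyramidal tours \cite{CV}, assignments \cite{Gutin}, ejection chains \cite{Glover} and bounded displacements \cite{BS}; see the surveys \cite{AEOP,DW}. Their theory is mainly concerned with size and search time. To our knowledge, it has remained open whether \emph{any} polynomially searchable neighborhood has approximation ratio $n^{o(1)}$ for \textsc{Metric TSP}.

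\medskip
\noindent\textbf{New results.}
We answer this question affirmatively.

\begin{theorem}\label{main}
There is a neighborhood that can be searched in polynomial time and has approximation ratio $O(\log n)$ for \textsc{Metric TSP}.
\end{theorem}

This is the case $k=\lceil\log n\rceil$ of a result on the \emph{sweep neighborhoods} $\cS_k$, which we define below. Here and throughout, $k$ is a positive integer that may depend on $n$, and all hidden constants are absolute.

\begin{theorem}\label{upper}
The neighborhood $\cS_k$ has size $n^{O(k)}$, can be searched in time $2^{O(k)}n^{O(1)}$ and has approximation ratio $O(n^{2/k}\log n)$ for \textsc{Metric TSP}. From any initial tour, this ratio is reached after $O(n\log n)$ steps to a best neighbor.
\end{theorem}

So a guarantee of the form $n^{O(1/k)}$, for which $k$-Opt has to solve a W[1]-hard problem in every iteration, is available in fixed-parameter time. Our lower bound applies to every neighborhood.

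\begin{theorem}\label{lower}
Every neighborhood of size at most $n^k$ has approximation ratio at least
\[
\max\left\{\frac18\, n^{\frac1{48k}},\ \frac{\log n}{144\log(6k\log n)}\right\}
\]
for \textsc{Metric TSP}.
\end{theorem}

Together the two bounds give:

\begin{corollary}\label{tight}
The ratio in Theorem~\ref{main} is optimal up to a factor of $O(\log\log n)$ among all neighborhoods of quasi-polynomial size.
\end{corollary}

Finally, a polylogarithmic ratio is already attained by a plain dynamic program. A tour is pyramidal if only two of its edges leave each initial part of the current tour. It suffices to raise this number to a larger constant.

\begin{theorem}\label{width}
The neighborhood consisting of all tours of width at most $12$ can be searched in polynomial time and has approximation ratio $O(\log^2 n)$ for \textsc{Metric TSP}.
\end{theorem}

We do not decide whether a polynomially searchable neighborhood of larger than quasi-polynomial size can achieve a constant ratio.

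\medskip
\noindent\textbf{Outline of the paper.}
The remainder of this section contains the definitions and two known results that we need. Section~\ref{sec outline} describes the ideas of the proofs and their origins. We prove Theorem~\ref{lower} in Section~\ref{sec lower} and Theorem~\ref{upper} in Section~\ref{sec upper}, and we compare them in Section~\ref{sec compare}. Section~\ref{sec width} contains the proof of Theorem~\ref{width}.

\subsection{Preliminaries}
\subsubsection{TSP and Neighborhoods}
An instance of \textsc{Metric TSP} consists of $n\ge3$ vertices and symmetric distances $c(u,v)\ge0$ satisfying the triangle inequality. For a set or multiset $F$ of edges, $c(F)$ denotes its total length. We write a tour as a sequence $T=(v_1,\dots,v_n)$ and set $e_t:=(v_t,v_{t+1})$, where $v_{n+1}:=v_1$. The edge $e_t$ has \emph{index} $t$, \emph{tail} $v_t$ and \emph{head} $v_{t+1}$. Logarithms are to base 2.

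A \emph{neighborhood} $\mathcal N$ assigns to every tour $T$ a set $\mathcal N(T)$ of tours on the same vertices. As usual \cite{DW}, this set must not depend on $c$; otherwise one could simply declare the output of an approximation algorithm to be a neighbor. The \emph{size} of $\mathcal N$ is the maximum of $|\mathcal N(T)|$ over the tours on $n$ vertices. To \emph{search} $\mathcal N$ means to compute a shortest tour in $\mathcal N(T)$ from $T$ and $c$. A tour $T$ is \emph{locally optimal} if $\mathcal N(T)$ contains no shorter tour. The \emph{approximation ratio} of $\mathcal N$ is the supremum of $c(T)/c(T^*)$, taken over all instances with $n$ vertices and all locally optimal tours $T$. Here $T^*$ is an optimal tour. We disregard instances with $c(T^*)=0$, in which all distances vanish.

\subsubsection{The Sweep Neighborhood}
\begin{definition}\label{def sweep}
The set $\cS_k(T)$ consists of all tours that can be built in the following way. Choose a set $R\subseteq\{e_1,\dots,e_{n-1}\}$ of at most $2k$ \emph{cut edges}. Deleting $R$ and $e_n$ splits $T$ into paths, which we call \emph{segments}; a segment may be a single vertex. Start with an empty \emph{pool} of paths and apply the following operations in any order, such that the pool never holds more than three paths.
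\begin{itemize}
\item \emph{Load:} Add to the pool the first segment along $T$ that has not been loaded yet.
\item \emph{Join:} Connect two different paths of the pool by an edge between an end of one and an end of the other.
\item \emph{Insert:} Take a path with ends $x,y$ out of the pool. Choose an edge $e_j$ of $T$ that lies in a segment not loaded yet and has not been chosen before. Replace $e_j$ by the edge $\{v_j,x\}$, the path, and the edge $\{y,v_{j+1}\}$.
\end{itemize}
When all segments are loaded and the pool holds a single path, close this path to a tour.
\end{definition}

At all times the pool and the unloaded segments partition the vertices into paths, so the result is indeed a tour. Every join or insertion reduces the number of these paths by one. Hence there are $O(k)$ operations, each with $O(n)$ possible choices, and $\cS_k$ has size $n^{O(k)}$.

\subsubsection{Tours of Bounded Width}
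The \emph{width} of a multigraph with respect to $T$ is the maximum, over all $t$, of the number of its edges between $\{v_1,\dots,v_t\}$ and $\{v_{t+1},\dots,v_n\}$. Let $\cP_w(T)$ be the set of tours of width at most $w$. In particular, $\cP_2$ is the pyramidal neighborhood.

A tour has width at most $w$ exactly if, for every $t<n$, it induces at most $w/2$ paths on $\{v_1,\dots,v_t\}$. A dynamic program that adds the vertices one at a time and stores the pairs of ends of these paths therefore searches $\cP_w$ in time $n^{O(w)}$.

\subsubsection{Hashing and Girth}
\begin{theorem}[\cite{AYZ,NSS}]\label{hash}
For $1\le p\le m$ one can construct in time $2^{O(p)}m^{O(1)}$ a family of maps $\{1,\dots,m\}\to\{1,\dots,p\}$ such that every set of at most $p$ elements is mapped injectively by some member of the family.
\end{theorem}

\begin{theorem}[Theorem 1.4$'$ in Chapter III of \cite{Bollobas}]\label{girth}
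If $\delta,\gamma\ge3$ and $N\ge\frac{(\delta-1)^{\gamma-1}-1}{\delta-2}$ are integers, then some $\delta$-regular graph on $2N$ vertices has girth at least $\gamma$.
\end{theorem}

\section{Outline of the Analysis}\label{sec outline}
\subsection{Outline of the Lower Bound}
Chandra, Karloff and Tovey obtain bad tours for $k$-Opt from Euler tours in graphs without short cycles \cite{CKT}. In such an instance every shorter tour has to give up many edges of the graph. We take a small graph of this kind and replace each visit of the Euler tour by a large cluster of random size. The edges of positive length then sit at random positions of the tour. A neighbor is fixed without knowledge of these positions, and we show that it is unlikely to guess many of them. A union bound over the neighborhood finishes the proof.

\subsection{Outline of the Upper Bounds}
As in Zhong's analysis of $k$-Opt \cite{Zhong}, we group the edges of $T$ by length and, for each group, contract short arcs of an optimal tour. A cycle in the resulting multigraph suggests an improvement: delete its edges and reconnect their ends inside the arcs. Two difficulties arise. The result may fall apart into subtours, and the cycle may jump back and forth along $T$, so that a single sweep cannot find it.

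For the first difficulty we reserve, for each edge that may be deleted, a later edge of $T$ that starts in the same arc. A subtour can be patched into such an edge almost for free. This resembles Karp's patching \cite{Karp}, and color-coding \cite{AYZ} keeps the reserved edges distinct during the search. For the second difficulty we use only cycles formed by two walks whose edges have increasing indices. These need only three paths in the pool.

Local optimality now implies that two increasing walks with a common start end far apart unless they share most of their edges. To produce many such walks we use the hiker proof of the theorem of Graham and Kleitman on increasing trails \cite{GK}. Bodwin applied this argument along a spanning cycle to bound the weight of spanners \cite{Bodwin}. His walks are ordered by edge length, whereas our order is dictated by $T$, so we have to treat the length classes separately. We show that a class can contribute much to $c(T)$ only if balls grow quickly at a corresponding radius. As in the analysis of tree embeddings \cite{FRT}, the growth rates telescope. Thus the $O(\log n)$ classes together cost only one logarithmic factor.

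\section{Lower Bound for Arbitrary Neighborhoods}\label{sec lower}
\subsection{From Robust Graphs to Local Optima}
\begin{definition}
Let $G$ be a simple connected Eulerian graph with positive integer edge weights $\ell$, and let $q\ge1$. We call $G$ \emph{$q$-robust} if in every cycle, every set of at most $q$ edges has at most half the weight of the cycle. We denote by $\ell(G)$ the total weight of $G$ and by $\mst(G)$ the weight of a minimum spanning tree.
\end{definition}

In a robust graph every edge is a shortest path between its ends. The next lemma is the parity argument of \cite{CKT}.

\begin{lemma}\label{parity}
In a $q$-robust graph $G$, every closed walk of weight less than $\ell(G)$ avoids more than $q$ edges.
\end{lemma}

\begin{proof}
Let $Z$ be the set of edges that the walk uses an even number of times, and let $U\subseteq Z$ be the set of unused edges. All degrees are even both in $G$ and in $G-Z$. Hence $Z$ is an edge-disjoint union of cycles. If $|U|\le q$, then $\ell(U)\le\ell(Z)/2$, and the walk has weight at least $\ell(G)-\ell(Z)+2(\ell(Z)-\ell(U))\ge\ell(G)$.
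\end{proof}

\begin{lemma}\label{planting}
Let $n\ge2^{16}$ and let $G$ be a $(2k+1)$-robust graph with $\ell(G)\le n^{1/8}$. Then every neighborhood $\mathcal N$ of size at most $n^k$ has approximation ratio at least $\frac{\ell(G)}{2\mst(G)}$.
\end{lemma}

\begin{proof}
Put $q:=2k+1$ and $\omega:=\ell(G)$. Let $u_0,u_1,\dots,u_m=u_0$ be an Euler tour of $G$, so that $m\le\omega$. Fix a tour $T=(v_1,\dots,v_n)$. For $b:=\lfloor n/m\rfloor\ge n/(2m)$ define the \emph{windows} $I_i:=\{(i-1)b+1,\dots,ib\}$, $1\le i\le m$.

Every vector $\mathbf t=(t_1,\dots,t_m)\in I_1\times\dots\times I_m$ determines an instance. For $s\in I_i$ we place $v_s$ at $u_{i-1}$ if $s\le t_i$ and at $u_i$ otherwise. The vertices $v_s$ with $s>mb$ are placed at $u_m$. The distance of two vertices is the distance of their locations in $G$. In each of these instances $c(T)=\omega$, and an optimal tour has length at most $2\mst(G)$. It remains to find a vector $\mathbf t$ for which $T$ is locally optimal.

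Fix $T'\in\mathcal N(T)$ and call $\mathbf t$ \emph{bad} if $T'$ is shorter than $T$ in the instance of $\mathbf t$. Call a position $f\in I_i$ \emph{free} if $T'$ has no edge $\{v_s,v_{s'}\}$ with $s,s'\in I_i$ and $s\le f<s'$. Being free depends only on $T'$.

Let $\mathbf t$ be bad. Replace every edge of $T'$ by a shortest path in $G$, taking the single edge of $G$ whenever the two locations are adjacent. If $t_i$ is not free, the resulting closed walk uses $\{u_{i-1},u_i\}$. By Lemma~\ref{parity}, $t_i$ is therefore free for more than $q$ indices $i$. Moreover, since the distances are integers, $T'$ has at most $\omega-1$ edges of positive length.

Suppose that bad vectors exist and fix one of them, $\mathbf t^*$. Let $\mathbf t$ be any bad vector, fix $i$, and let $f_1<\dots<f_r$ be the free positions in the closed interval between $t_i$ and $t_i^*$. Each of the $r-1$ sets $\{v_s\mid f_a<s\le f_{a+1}\}$ is left by at least two edges of $T'$. As $f_a$ and $f_{a+1}$ are free, these edges lead out of the window $I_i$. The set lies at $u_{i-1}$ in one of the two instances and at $u_i$ in the other. For a vertex outside the window, the two locations are either equal or the ends of a different edge of the simple graph $G$. So each of these at least $2(r-1)$ edges has positive length in one of the two instances. Hence $2(r-1)\le2(\omega-1)$, that is, $r\le\omega$.

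Consequently, if $\mathbf t$ is bad and $t_i$ is free, then $t_i$ is among the $\omega$ nearest free positions on one of the two sides of $t^*_i$. These form a set of at most $2\omega$ positions that does not depend on $\mathbf t$. For a uniformly random $\mathbf t$ we obtain
\[
\Pr[\mathbf t\text{ is bad}]\le\binom mq\left(\frac{2\omega}{b}\right)^q\le\left(\frac{4\omega^3}{n}\right)^q\le n^{-q/2}<n^{-k}.
\]
By the union bound, some $\mathbf t$ is bad for no $T'\in\mathcal N(T)$.
\end{proof}

\subsection{Construction of Robust Graphs}
For small $q$ we will use graphs of high girth. For large $q$ we use a recursive construction in the spirit of the diamond graphs of Imase and Waxman \cite{IW}.

\begin{lemma}\label{recursive}
For all $q\ge3$ and $J\ge1$ there is a $q$-robust graph $G$ with $\ell(G)\le(2qJ)^{J+2}$ and $\ell(G)/\mst(G)\ge(J+1)/3$.
\end{lemma}

\begin{proof}
Put $a:=2qJ$. Level $0$ is a cycle with $2q$ edges of weight $a^J$. For every edge $e$ of level $j<J$, we join the ends of $e$ by a new path with $a+2q$ edges of weight $a^{J-j-1}$. These edges are the \emph{children} of $e$ and belong to level $j+1$.

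The edges of level $j$ form a cycle of weight $2qa^J(1+1/J)^j$, which lies between $2qa^J$ and $6qa^J$. The cycle of level $J$ contains all vertices. Hence $G$ is simple, connected and Eulerian, $\ell(G)/\mst(G)\ge(J+1)/3$, and $\ell(G)\le6q(J+1)a^J\le a^{J+2}$.

Let $D(e)$ be the subgraph formed by $e$ and its descendants. It meets the rest of $G$ only in the ends of $e$. By downward induction on the level, every path in $D(e)$ between these ends has weight at least $\ell(e)$.

A cycle that lies in no $D(e)$ passes through all $2q$ subgraphs $D(e)$ of level $0$. It has weight at least $2qa^J$, while any $q$ edges have weight at most $qa^J$. For any other cycle, choose $e$ of maximum level such that the cycle lies in $D(e)$. The subgraphs $D(f)$ of the children $f$ of $e$ are arranged in series, so the cycle consists of $e$ and a path through each of them. With $x:=\ell(e)/a$, its weight is at least $(2a+2q)x$, while any $q$ of its edges have weight at most $(a+q)x$.
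\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $q:=2k+1\le3k$. For the first bound we may assume $n^{1/(16q)}\ge4$, as the bound is smaller than $1$ otherwise. Let $\delta$ be the largest even integer with $\delta\le n^{1/(16q)}$. Theorem~\ref{girth} with $N=\delta^{2q-1}$ gives a $\delta$-regular graph of girth at least $2q$ with $\delta^{2q}\le n^{1/8}$ edges. With unit weights, any connected component $G$ of it is $q$-robust and satisfies $\ell(G)/\mst(G)\ge\delta/2$. By Lemma~\ref{planting}, the ratio is at least $\delta/4\ge n^{1/(48k)}/8$.

For the second bound put $J:=\left\lfloor\frac{\log n}{24\log(6k\log n)}\right\rfloor$. Again we may assume $J\ge1$. Then $n\ge2^{16}$ and $(2qJ)^{J+2}\le(6k\log n)^{3J}\le n^{1/8}$. By Lemmas~\ref{planting} and~\ref{recursive}, the ratio is at least $(J+1)/6$.
\end{proof}

Distances of zero are not essential here. Adding a small constant to all distances preserves local optimality and changes the ratio arbitrarily little.

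\section{Upper Bound for the Sweep Neighborhood}\label{sec upper}
\subsection{Searching the Neighborhood}
\begin{lemma}\label{search}
The neighborhood $\cS_k$ can be searched in time $2^{O(k)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Every neighbor is built with at most $2k$ cut edges and at most $2k$ edges chosen for insertions, and all these edges are distinct. Apply Theorem~\ref{hash} to $e_1,\dots,e_{n-1}$ with $p:=\min\{4k,n-1\}$ colors. For each coloring in the family, we compute a shortest neighbor among those that can be built such that these edges get distinct colors. The best result over all colorings is a shortest neighbor.

Fix a coloring. A \emph{state} consists of the number $t$ of vertices of $T$ that have been passed, the number of cut edges so far, the set of colors used so far, and the pairs of ends of the at most three paths in the pool. There are three kinds of transitions.
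\begin{itemize}
\item Load $(v_{t+1},\dots,v_{t'})$ at cost $c(e_{t+1})+\dots+c(e_{t'-1})$. If $t'<n$, then $e_{t'}$ becomes a cut edge. Its color must be unused and is marked as used.
\item Join two paths at their ends $x$ and $y$ at cost $c(x,y)$.
\item Insert a path with ends $x,y$ into $e_j$, where $t<j<n$, at cost $c(v_j,x)+c(y,v_{j+1})-c(e_j)$. The color of $e_j$ must be unused and is marked as used.
\end{itemize}
We allow at most $2k$ cut edges. In a state with $t=n$ and a single path, we finish by paying for the closing edge.

The colors guarantee that an edge chosen for an insertion is neither chosen again nor cut later. So the finished sequences of transitions are exactly the constructions of Definition~\ref{def sweep} with distinct colors, and the costs add up to the length of the tour. Every transition increases $t$ or shrinks the pool. We therefore need a shortest path in an acyclic graph with $2^{O(k)}n^{O(1)}$ states.
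\end{proof}

\subsection{Construction of Improving Moves}
Let $R\subseteq\{e_1,\dots,e_{n-1}\}$. We regard the tails and heads of the edges in $R$ as $2|R|$ distinct \emph{ends}, even if two of them are the same vertex.

\begin{definition}
A \emph{linking} $M$ of $R$ is a partition of these ends into pairs, called \emph{links}. Its length $c(M)$ is the sum of the distances within the pairs. It is \emph{narrow} if, for every $t$, at most two links pair an end of an edge of index at most $t$ with an end of an edge of larger index.
\end{definition}

\begin{lemma}\label{move}
Let $|R|\le2k$ and let $M$ be a narrow linking of $R$. Suppose that $\tau$ assigns to the edges $e\in R$ distinct edges $\tau(e)\in\{e_1,\dots,e_{n-1}\}\setminus R$, where $\tau(e)$ has a larger index than $e$ and its tail is at distance at most $\lambda$ from the tail of $e$. Then some $T'\in\cS_k(T)$ satisfies
\[
c(T')\le c(T)-c(R)+c(M)+2\lambda|R|.
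\]
\end{lemma}

\begin{proof}
We cut the edges of $R$. Every segment has a left and a right end. Apart from the left end of the first segment and the right end of the last one, these are exactly the ends paired by $M$. We load the segments in order and do the following after each load.

If the left end of the new segment is linked to an end of an earlier segment, we join the two paths along this link. Next, suppose that the right end of the new segment, the tail $v_t$ of a cut edge $e_t$, is linked to an end $y$ that is already loaded. If the two ends belong to different paths, we join them. Otherwise they are the two ends of one path, and we insert this path into $e_j:=\tau(e_t)$. This is allowed because $j>t$, $e_j\notin R$ and $\tau$ is injective. By the triangle inequality, the insertion costs
\[
c(v_j,v_t)+c(y,v_{j+1})-c(v_j,v_{j+1})\le c(y,v_t)+2c(v_j,v_t)\le c(y,v_t)+2\lambda.
\]

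After these steps, the ends of the paths in the pool are the left end $v_1$ of the first segment and the loaded ends whose partners are not loaded. By narrowness, at most two of the latter belong to edges of index less than $t$. The only other candidate is the tail of $e_t$. So there are at most four ends, the pool holds at most two paths, and the next load brings it to at most three.

After the last segment has been processed, a single path from $v_1$ to $v_n$ remains, and we close it with $e_n$. Each link was paid for once, and there were at most $|R|$ insertions.
\end{proof}

\subsection{Construction of the Auxiliary Graphs $G_W$}\label{sec aux}
Fix an instance and a tour $T$, and scale the distances such that an optimal tour has length $1$. Then all distances are at most $\frac12$. Put
\[
\eta:=\frac{c(T)}{16n}.
\]

Regard every edge of the complete graph as a line segment of its length, and let $d$ be the shortest-path distance in the resulting space. By the triangle inequality, $d$ agrees with $c$ on the vertices. Parametrize the optimal tour by arc length. This identifies it with a circle $C$ of circumference $1$, on which each vertex has a position and on which $d$ is at most the distance along the circle. Let $\mu$ be the Lebesgue measure on $C$ and let $B(y,r):=\{z\in C\mid d(y,z)\le r\}$. For $0<r\le1$ we have $\mu(B(y,r))\ge r$.

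\begin{definition}
Let $\cW$ be the set of all powers of two $W$ with $\frac{c(T)}{4n}\le W\le\frac14$. For $W\in\cW$ let $E_W$ be the set of edges $e\in\{e_1,\dots,e_{n-1}\}$ with $W<c(e)\le2W$. Partition $C$ into $8/W$ half-open \emph{arcs} of length $W/8$. The multigraph $G_W$ has these arcs as its vertices, and every edge of $E_W$ joins the two arcs that contain its ends.
\end{definition}

Points in the same arc have distance at most $W/8$, so $G_W$ has no loops. Since $c(T)\ge1$, every $W\in\cW$ satisfies $W\ge\frac1{4n}$, and hence $|\cW|\le\log n+1$. We also have $\eta\le W/4$. An edge other than $e_n$ that lies in no $E_W$ has length at most $\frac{c(T)}{2n}$. Thus the edges outside all $E_W$ have total length at most $\frac{c(T)}2+\frac12$, and
\begin{equation}\label{classes}
c(T)\le1+2\sum_{W\in\cW}c(E_W).
\end{equation}

\begin{definition}
For $A\subseteq E_W$, an \emph{increasing $A$-walk} is a walk in $G_W$ that uses edges of $A$, in either direction, in strictly increasing order of their indices. Given its first arc, we identify such a walk with its set of edges.

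We call $A$ \emph{$k$-dispersed} if the following holds. Whenever $P$ and $Q$ are increasing $A$-walks with at most $k$ edges each that start in the same arc, and $y$ and $y'$ are points in their respective final arcs, then
\[
|P\triangle Q|\le\frac{4\,d(y,y')}{W}.
\]
\end{definition}

In particular, taking $y=y'$ shows that two such walks are equal if they end in the same arc.

\begin{lemma}\label{linking}
Let $P\ne Q$ be increasing $E_W$-walks that start in the same arc, and let $y,y'$ be points in their respective final arcs. Then $R:=P\triangle Q$ has a narrow linking $M$ with $c(M)\le|R|W/4+d(y,y')$.
\end{lemma}

\begin{proof}
Go through the edges of $R$ in order of their indices. Whenever two unlinked ends of the edges seen so far lie in the same arc, link them. After the edges of index at most $t$, an arc contains one unlinked end if it has odd degree with respect to these edges, and none otherwise. These edges form the symmetric difference of two walks with the same start. So the arcs of odd degree are the current arcs of $P$ and $Q$ if these differ, and there are none if they coincide. Hence at most two ends are unlinked at any time.

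If two ends remain after the last edge, we link them. The resulting linking is narrow. This last link has length at most $d(y,y')+W/4$, and every other link has length at most $W/8$. As there are $|R|\ge1$ links, the bound follows.
\end{proof}

\begin{lemma}\label{dispersed}
Suppose that every tour in $\cS_k(T)$ is longer than $c(T)-\eta$. Then for every $W\in\cW$ there is a $k$-dispersed set $A_W\subseteq E_W$ with $|E_W|\le2|A_W|+8/W$.
\end{lemma}

\begin{proof}
For each arc, list the edges of $E_W$ with tail in this arc in order of their indices. Pair the first with the second, the third with the fourth, and so on. At most one edge per arc is left over. Let $A_W$ consist of the earlier edge of each pair, and let $\tau$ map it to the later one.

Suppose that $P,Q,y,y'$ violate the condition of being $k$-dispersed. Then $R:=P\triangle Q$ is nonempty, $|R|\le2k$ and $d(y,y')<|R|W/4$. We apply Lemma~\ref{move} with the linking from Lemma~\ref{linking} and $\lambda=W/8$. It gives $T'\in\cS_k(T)$ with
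\[
c(T)-c(T')\ge|R|W-\frac{|R|W}4-d(y,y')-\frac{|R|W}4>\frac{|R|W}{4}\ge\eta,
\]
a contradiction.
\end{proof}

\subsection{The Size of Dispersed Sets}
In this subsection, $A_W\subseteq E_W$ is an arbitrary $k$-dispersed set for each $W\in\cW$. No other property of $T$ is used. We measure the growth of balls by
\[
g(y,r):=\log\frac{\mu(B(y,7r))}{\mu(B(y,r/8))}.
\]
Let $J_W(y)$ be the largest $j\in\{1,\dots,k\}$ with $g(y,jW)\ge j$, or $0$ if there is no such $j$. Put $\theta:=n^{-2/k}/64$.

\begin{lemma}\label{hiker}
For every $W\in\cW$ we have
\[
\frac{\theta W|A_W|}4\le3+\int_C J_W\,d\mu.
\]
\end{lemma}

\begin{proof}
Declare each edge of $A_W$ \emph{active} independently with probability $\theta$. A hiker starts at an independent, uniformly random point of $C$. We go through the active edges in order of their indices. If the hiker is in one of the two arcs joined by the current edge, the hiker takes a \emph{step} to the point with the same offset in the other arc. The edges of the steps form an increasing $A_W$-walk. Let $L$ be the number of steps and $Y$ the final point.

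Exchanging two arcs by translations preserves $\mu$. So, whichever edges are active, the position of the hiker is uniformly distributed at all times. In particular, $Y$ is uniform, and each edge causes a step with probability $\theta\cdot2\cdot W/8$. Hence
\begin{equation}\label{mean}
\E[L]=\theta W|A_W|/4.
\end{equation}
The following two estimates are proved conditionally on an arbitrary starting point $x$.

If $L\ge k$, the first $k$ steps form an increasing $A_W$-walk whose $k$ edges are all active. Distinct walks of this length from the arc of $x$ end in distinct arcs, so there are at most $8/W\le32n$ of them. Therefore
\begin{equation}\label{long}
\Pr[L\ge k]\le32n\,\theta^k\le\frac1n.
\end{equation}

Now let $1\le j<k$ and $r:=jW$. We claim that
\begin{equation}\label{short}
\Pr[L=j\text{ and }g(Y,r)<j]\le2^{-j}.
\end{equation}
For $z\in C$ let $\mathcal E_z$ be the event that $L=j$ and $d(Y,z)\le r/8$. If this event is possible, let $P$ be the walk of one of its outcomes. The final points of any two outcomes in $\mathcal E_z$ have distance at most $r/4$. As $A_W$ is $k$-dispersed, the walk $Q$ of every outcome in $\mathcal E_z$ satisfies $|P\triangle Q|\le j$. Since $|P|=|Q|=j$, this means $|P\cap Q|\ge j/2$. So at least half of the edges of $P$ are active, and
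\[
\Pr[\mathcal E_z]\le2^j\theta^{j/2}\le4^{-j}.
\]
A step moves the hiker by at most $2W+2\cdot W/8\le3W$. Thus $L=j$ implies $d(x,Y)\le3r$, and $\mathcal E_z$ is impossible unless $z\in B(x,4r)$. Integrating over $z$ gives
\[
\E\big[\mathbf 1_{L=j}\cdot\mu(B(Y,r/8))\big]\le4^{-j}\mu(B(x,4r)).
\]
If $L=j$, then $B(x,4r)\subseteq B(Y,7r)$. If in addition $g(Y,r)<j$, it follows that $\mu(B(Y,r/8))>2^{-j}\mu(B(x,4r))$. Markov's inequality now proves \eqref{short}.

We always have $L\le n$. If $1\le L<k$ and $g(Y,LW)\ge L$, then $L\le J_W(Y)$. With \eqref{long} and \eqref{short} we conclude
\[
\E[L]\le n\cdot\frac1n+\sum_{j\ge1}j2^{-j}+\E[J_W(Y)]=3+\int_CJ_W\,d\mu.
\]
The lemma follows from \eqref{mean}.
\end{proof}

\begin{lemma}\label{telescope}
For every $y\in C$ we have $\sum_{W\in\cW}J_W(y)\le28\log(64n)$.
\end{lemma}

\begin{proof}
We write $J_W$ for $J_W(y)$. For a power of two $\Delta$ let
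\[
h(\Delta):=\log\frac{\mu(B(y,8\Delta))}{\mu(B(y,\Delta/16))}.
\]
Assign each $W$ with $J_W\ge1$ to the power of two $\Delta$ with $\Delta/2<J_WW\le\Delta$. Then $\Delta\ge\frac1{4n}$ and $J_W\le g(y,J_WW)\le h(\Delta)$.

Fix $\Delta$ and let $W_0$ be the smallest $W$ assigned to it. The values $J_W$ of all $W$ assigned to $\Delta$ add up to at most
\[
\sum_{i\ge0}\frac{\Delta}{2^iW_0}=\frac{2\Delta}{W_0}<4J_{W_0}\le4h(\Delta).
\]
Each $h(\Delta)$ is a sum of seven consecutive nonnegative terms of the form $\log\big(\mu(B(y,2r))/\mu(B(y,r))\big)$, where $r\ge\frac1{64n}$ is a power of two. Every such term occurs for at most seven values of $\Delta$. The sum of all these terms telescopes and is at most $\log\big(1/\mu(B(y,\frac1{64n}))\big)\le\log(64n)$. Hence $\sum_\Delta h(\Delta)\le7\log(64n)$.
\end{proof}

Summing Lemma~\ref{hiker} over the at most $\log n+1$ values of $W$ and applying Lemma~\ref{telescope}, we obtain:

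\begin{corollary}\label{mass}
If $A_W\subseteq E_W$ is $k$-dispersed for every $W\in\cW$, then
\[
\sum_{W\in\cW}W|A_W|=O(n^{2/k}\log n).
\]
\end{corollary}

\subsection{Bound on the Length of $T$}
\begin{proof}[Proof of Theorem~\ref{upper}]
The size was bounded after Definition~\ref{def sweep} and the search time in Lemma~\ref{search}. Suppose that every tour in $\cS_k(T)$ is longer than $c(T)-\eta$. The sets $A_W$ of Lemma~\ref{dispersed} satisfy
\[
c(E_W)\le2W|E_W|\le4W|A_W|+16.
\]
By \eqref{classes} and Corollary~\ref{mass}, there is an absolute constant $K$ such that $c(T)\le Kn^{2/k}\log n$. This applies in particular to every locally optimal tour.

It also shows that, as long as $c(T)$ exceeds this bound, a best neighbor has length at most $(1-\frac1{16n})c(T)$. Every tour has length at most $n/2$, so the bound is reached after $O(n\log n)$ steps.
\end{proof}

For $k=\lceil\log n\rceil$ the search time is polynomial and $n^{2/k}\le4$. This proves Theorem~\ref{main}.

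\section{Comparing the Lower and Upper Bound}\label{sec compare}
Let $\rho(n,k)$ be the smallest approximation ratio of a neighborhood of size at most $n^k$, with no restriction on the search time. The next theorem contains Corollary~\ref{tight}.

\begin{theorem}
There is a constant $k_0$ such that the following holds for large $n$.
\begin{enumerate}
\item If $k_0\le k\le\log n/\log\log n$, then $\rho(n,k)=n^{\Theta(1/k)}$.
\item If $k_0\lceil\log n\rceil\le k\le(\log n)^{O(1)}$, then $\rho(n,k)$ is $\Omega(\log n/\log\log n)$ and $O(\log n)$.
\end{enumerate}
In both cases the upper bound is attained by a polynomially searchable neighborhood.
\end{theorem}

\begin{proof}
The lower bounds follow from Theorem~\ref{lower}. Choose $k_0$ such that $\cS_j$ has size at most $n^{k_0j}$ for all $j$. For the upper bounds apply Theorem~\ref{upper} to $\cS_j$, with $j=\lfloor k/k_0\rfloor$ in the first case and $j=\lceil\log n\rceil$ in the second. In the first case $n^{1/k}\ge\log n$, so constant and logarithmic factors are absorbed into the exponent.
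\end{proof}

Theorem~\ref{lower} also shows that a polylogarithmic ratio requires size $n^{\Omega(\log n/\log\log n)}$. So no neighborhood as in Theorem~\ref{main} can be searched by listing its members. A constant ratio even requires size $2^{n^{\Omega(1)}}$. Whether it is compatible with polynomial search time remains open.

\section{Upper Bound for Tours of Bounded Width}\label{sec width}
In $\cP_{12}$ we cannot insert subtours at arbitrary later positions, since many insertions might pass over the same position of $T$. We avoid this by using only edges whose insertions have about the same span, at the price of another logarithmic factor.

We keep the notation of Subsection~\ref{sec aux} and assume that $T$ is locally optimal for $\cP_{12}$. As in \cite{Zhong}, color the arcs of each $G_W$ red and blue such that the set $F_W\subseteq E_W$ of edges with a red tail and a blue head has size at least $|E_W|/4$. A uniformly random coloring achieves this in expectation.

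\begin{definition}
For $e\in F_W$ let $\alpha(e)$ be the difference of indices to the next edge of $F_W$ whose tail lies in the same arc as the tail of $e$. Let $\beta(e)$ be the difference of indices to the previous edge of $F_W$ whose head lies in the same arc as the head of $e$. If no such edge exists, the value is $\infty$. For integers $0\le i\le\log n$ put
\begin{align*}
A_W^i&:=\{e\in F_W\mid 2^i\le\alpha(e)<2^{i+1},\ \beta(e)\ge2^i\},\\
\bar A_W^i&:=\{e\in F_W\mid 2^i\le\beta(e)<2^{i+1},\ \alpha(e)\ge2^i\}.
\end{align*}
\end{definition}

Every edge with $\min\{\alpha(e),\beta(e)\}<\infty$ lies in one of these sets, and at most one edge per arc has $\alpha(e)=\infty$. Hence
\begin{equation}\label{cover}
|E_W|\le\frac{32}W+4\sum_i\big(|A_W^i|+|\bar A_W^i|\big).
\end{equation}

\begin{lemma}\label{width dispersed}
Each set $A_W^i$ is $k$-dispersed for every $k$.
\end{lemma}

\begin{proof}
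By the coloring, two edges of $A_W^i$ with a common arc have either both tails or both heads in it. In the first case their indices differ by at least the value $\alpha$ of the earlier edge. In the second case they differ by at least the value $\beta$ of the later edge. So the indices of consecutive edges in an increasing $A_W^i$-walk differ by at least $2^i$.

Suppose that $P,Q,y,y'$ violate the condition of being $k$-dispersed. Then $R:=P\triangle Q$ is nonempty and $d(y,y')<|R|W/4$. Let $M$ be the narrow linking from Lemma~\ref{linking}. Form a multigraph $H$ from $T$ by deleting $R$, adding the links of $M$, and adding for each $e_s\in R$ two copies of the \emph{chord} $\{v_s,v_{s+\alpha(e_s)}\}$. A chord has length at most $W/8$, so
\[
c(H)\le c(T)-|R|W+\frac{|R|W}4+d(y,y')+\frac{|R|W}4<c(T).
\]
All degrees in $H$ are even. Every segment of $T-R-e_n$ except the last one is joined by a chord to a later segment, so $H$ is connected.

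We count the edges of $H$ between $\{v_1,\dots,v_t\}$ and the remaining vertices. The chord of $e_s$ can be among them only if $t-2^{i+1}<s\le t$. This holds for at most two edges of $P$ and two edges of $Q$, which gives at most eight copies of chords. If $e_t\notin R$, the other crossing edges are $e_t$, $e_n$ and at most two links. If $e_t\in R$, they are $e_n$ and at most three links, namely two by narrowness at $t-1$ and the link at the tail of $e_t$. So $H$ has width at most $12$.

Shortcutting an Euler tour of $H$ increases neither its length nor the number of edges in any cut. This yields a tour in $\cP_{12}(T)$ that is shorter than $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{width}]
The search time was shown in the preliminaries. By Lemma~\ref{width dispersed} and Corollary~\ref{mass} with $k=\lceil\log n\rceil$, we have $\sum_WW|A_W^i|=O(\log n)$ for every $i$.

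Replacing $T$ by $(v_n,\dots,v_1)$ changes neither $\cP_{12}(T)$ nor the sets $E_W$. It exchanges heads with tails and, after swapping the two colors, $\alpha$ with $\beta$. Hence also $\sum_WW|\bar A_W^i|=O(\log n)$ for every $i$. By \eqref{classes} and \eqref{cover},
\[
c(T)\le1+4\sum_{W\in\cW}W|E_W|=O(\log^2n).\qedhere
\]
\end{proof}

\end{document}
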